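\documentclass[12pt,a4paper,fleqn]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof.]{\paragraph{#1}}{\hfill$\square$\medskip}

\newcommand{\la}{\lambda}
\newcommand{\pr}{\partial}
\newcommand{\me}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Local Poisson structures of higher order\\ for dispersionless Lax hierarchies}
\author{Claude}
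\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dispersionless hierarchies of B\l aszak and Szablikowski are generated by
Laurent polynomials $L=p^N+\dots+u_{-m}p^{-m}$ and a Poisson bracket with an
integer parameter $r$. For $Nm\neq0$ and every $r$ they are shown to have
infinitely many compatible \emph{local} Hamiltonian structures. For $N,m\me1$
all possible orders are found. If $N,m\me2$, a local structure of order $\ell$
exists if and only if $\ell$ is odd and $\ell N\me 2r-1\me-\ell m$. The results
extend to rational Lax functions and are illustrated by three-field systems.
\end{abstract}

\section{Introduction}

The Hamiltonian theory of dispersionless systems
\begin{equation}
(u_i)_t=\sum_{j=1}^d v_{ij}(u)(u_j)_x,\qquad i=1,\dots,d,
\end{equation}
rests on the first order differential operators of Dubrovin and Novikov
\cite{DN}, which are defined by flat metrics. When no suitable flat metric is
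available, one usually keeps the order and gives up locality, passing to the
operators of Ferapontov \cite{Fe}, which contain $\pr_x^{-1}$. In this paper we
keep locality and raise the order.

We do so for the hierarchies that B\l aszak and Szablikowski \cite{BS} derived
from Li's $R$-matrix theory on Poisson algebras \cite{Li}. These are generated
by a Lax function $L=p^N+\dots+u_{-m}p^{-m}$ and the bracket
$\{f,g\}_r=p^r(f_pg_x-f_xg_p)$, $r\in\mathbb{Z}$. In \cite{BS} the linear
Poisson tensor $\pi_{-1}$ is shown to restrict to a differential operator when
\begin{equation}\label{old}
N\me 2r-1\me -m,
\end{equation}
and the quadratic tensor is reduced to a differential operator $\pi_0^{red}$
for $r=0,1$. For a given $L$ this covers finitely many $r$. The other values
are left to Dirac reduction, which in general destroys locality.

The extension to meromorphic Lax functions \cite{SB} relies on Dirac reduction
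as well. Finite-field reductions for general $r$ were studied by Ma\~nas
\cite{Ma}, and operators of Ferapontov type for the reductions with $r=0,1$
were built in \cite{GLR,CLR}. Lorenzoni and Wang \cite{LW} have recently
proposed generalised Hamiltonian structures, which exist without a metric but
need not be Poisson. Local operators of higher order, rational in $u_x$, were
found for two-field systems by Olver and Nutku \cite{ON}. They accompany a
first order structure and are tied to the recursion operators of Sheftel and
Teshukov \cite{Sh,Te}. The homogeneous third order operators of \cite{FPV} are
of another kind and belong to linearly degenerate systems.

In the following we attach a local Poisson structure to each differential
operator in the spectral parameter that meets a growth condition. For
\emph{every} integer $r$ this gives compatible local structures of all odd
orders $\ell\me|2r-1|$ (Theorem~\ref{exist}). We then prove a converse
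(Theorem~\ref{sharp}). For $N,m\me2$ it says that a local structure of order
$\ell$ exists if and only if $\ell$ is odd and
\begin{equation}\label{new}
\ell N\me 2r-1\me-\ell m .
\end{equation}
So the sufficient condition \eqref{old} is the case $\ell=1$ of an exact
criterion, and the lowest possible order grows without bound with $|r|$. The
criterion is also found for $N=1$ or $m=1$, and for rational Lax functions with
moving poles. When $N$ or $m$ is negative we prove existence but do not
determine the lowest order. The boundary cases $N=0$ and $m=0$ are not treated.

Section 2 rewrites the hierarchies in Riemann invariants. The Poisson
structures are constructed in section 3, and the bound on their order is proved
in section 4. Section 5 lists examples.

\section{Lax hierarchies in Riemann invariants:\\ generating functions}

Fix integers $r$, $N\neq0$ and $m\neq0$ with $d=N+m\me1$, and let
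\begin{equation}\label{lax}
L=p^N+u_{N-1}p^{N-1}+\dots+u_{-m}p^{-m}.
\end{equation}
The hierarchy under consideration is the case $k=1$ of \cite{BS},
\begin{equation}\label{hier}
L_{t_n}=\bigl\{(L^{n/N})_{\me1-r},L\bigr\}_r,\qquad n=1,2,\dots,
\end{equation}
with powers expanded at $p=\infty$. The trace is $\tr f=\int f_{r-1}\,dx$,
where $f_j$ is the coefficient of $p^j$ in $f$. We write $dH$ for the
variational gradient of a functional $H$.

\begin{definition}
A \emph{local Poisson structure} of the hierarchy is a skew-adjoint matrix
differential operator $\pi$ in $\pr_x$, satisfying the Jacobi identity, such
that each flow \eqref{hier} is locally of the form $\pi\,dH$ with a local
functional $H$. Its coefficients are holomorphic functions of the fields and of
finitely many of their $x$-derivatives, on some open set.
\end{definition}

No homogeneity or nondegeneracy is assumed. Since the definition is local, we
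may take the nonzero roots $p_1,\dots,p_d$ of $L'=\pr L/\pr p$ to be simple, the
critical values $\la_i=L(p_i)$ to be distinct and nonzero, and
$\la_{i,x}\neq0$. The Jacobian $\pr\la_i/\pr u_j=p_i^{\,j}$ is nondegenerate, so
the $\la_i$ are coordinates. Put $\pr_i=\pr/\pr\la_i$ and $\la=L(p)$.

The derivative of $L$ with respect to $\la_i$ at fixed $p$ contains only the
powers $p^{-m},\dots,p^{N-1}$ and equals $\delta_{ij}$ at $p_j$. This gives the
Loewner equation (cf.\ \cite{GT,CLR}) in two equivalent forms,
\begin{equation}\label{loew}
\pr_iL\big|_p=\frac{a_i\,pL'}{p-p_i},\qquad
\pr_ip\big|_\la=-\frac{a_i\,p}{p-p_i},\qquad a_i=\frac1{p_iL''(p_i)}.
\end{equation}
Differentiating the first form once and twice at $p_i$, we get for $j\neq i$
\begin{equation}\label{gt}
\pr_jp_i=-\frac{a_jp_i}{p_i-p_j},\qquad
\pr_j\ln a_i=a_j\frac{p_i+p_j}{(p_i-p_j)^2}.
\end{equation}
From now on $\pr_i$ and $\pr_x=\sum_i\la_{i,x}\pr_i+\dots$ act on functions of
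$p$ \emph{at fixed} $\la$. They commute with $\pr_\la=(L')^{-1}\pr_p$.

For $s\in\mathbb{Z}$ consider the linear system
\begin{equation}\label{S}
(S_s):\quad \pr_jw_i=\Gamma^s_{ij}(w_j-w_i),\quad j\neq i,\qquad
\Gamma^s_{ij}=a_j\frac{sp_i+(1-s)p_j}{(p_i-p_j)^2}.
\end{equation}

\begin{lemma}
For each $\la$ the system $(S_s)$ is solved by
\begin{equation}
\Psi^s_i=\frac{p^s}{p-p_i},\qquad i=1,\dots,d.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{loew} and \eqref{gt},
\[
\pr_j\Psi^s_i=-a_j\Bigl(s+\frac{p_j}{p_i-p_j}\Bigr)\frac{p^s}{(p-p_i)(p-p_j)},
\]
while $\Psi^s_j-\Psi^s_i=(p_j-p_i)p^s/\bigl((p-p_i)(p-p_j)\bigr)$.
\end{proof}

For $s=0,1$ these are the generating functions of \cite{GLR,CLR}. As in
Tsarev's theory \cite{Ts}, the flows $\la_{i,t}=w_i\la_{i,x}$ whose velocities
$w$ solve $(S_r)$ commute with one another. By \eqref{gt} we have
$\Gamma^r_{ij}+\Gamma^{1-r}_{ij}=\pr_j\ln a_i$. Hence $\psi$ solves $(S_{1-r})$
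exactly when $\xi=a\psi=(a_i\psi_i)$ satisfies
\begin{equation}\label{cons}
\pr_j\xi_i=\Gamma^r_{ij}\xi_i+\Gamma^r_{ji}\xi_j,\qquad j\neq i.
\end{equation}
Then $\sum\xi_id\la_i$ and $\sum\xi_iw_id\la_i$ are closed. So $\xi$ is the
gradient of a functional conserved by all these flows.

Write $\av{F}=\frac1{2\pi\mathrm{i}}\oint F\,dL$, integrated over a large circle
in the $p$-plane.

\begin{lemma}\label{flows}
Let $g(\la)=\la^{n/N}$, $n\in\mathbb{Z}$. The flow
$L_t=\{g(L)_{\me1-r},L\}_r$ has velocities $\av{g'\Psi^r}$, and $\tr g(L)$ has
gradient $a\av{g'\Psi^{1-r}}$.
\end{lemma}
\begin{proof}
The value of $g(L)_{\me1-r}$ at a point $z$ is
\[
\Omega(z)=\frac1{2\pi\mathrm{i}}\oint\frac{z^{1-r}p^{r-1}}{p-z}\,g(L(p))\,dp .
\]
Evaluating the Lax equation at $p_i$ gives the velocity $p_i^r\Omega'(p_i)$.
The first claim follows by integration by parts, because
\[
z^r\pr_z\frac{z^{1-r}p^{r-1}}{p-z}=-\pr_p\frac{p^r}{p-z}.
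\]
For the second, differentiate $\oint p^{-r}g(L)\,dp$ using \eqref{loew}.
\end{proof}

Near $p_i$ a meromorphic function is a Laurent series in $(\la-\la_i)^{1/2}$,
and so has an even and an odd part. We say that it has \emph{odd poles} if its
even part is regular at every $p_i$. This is the linear loop equation of
\cite{BEO}. The property is preserved by $\pr_j$, $\pr_x$, $\pr_\la$ and
multiplication by $\la$. Let $V_s$ be the space of rational functions $F(p)$
with odd poles such that $p^{-s}F$ vanishes at $\infty$ and is regular outside
$p_1,\dots,p_d$. Their coefficients may depend on the fields and, where needed,
on the $x$-derivatives of the fields.

\begin{lemma}\label{basis}\quad
\begin{enumerate}
\item[(i)] Each of the families $\{\pr_j^l\Psi^s_j\}$ and $\{\pr_x^l\Psi^s_j\}$,
$1\les j\les d$, $l\me0$, is a basis of $V_s$.
\item[(ii)] A linear differential relation satisfied by $\Psi^s$ for all $\la$
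is satisfied by every solution of $(S_s)$.
\item[(iii)] A matrix differential operator in $\pr_x$ that annihilates
$\av{\la^{n/N-1}\Psi^s}$ for all $n\me1$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{loew}, $\pr_j$ differs from the derivative at fixed $p$ by a multiple
of $p(p-p_j)^{-1}\pr_p$. So $\pr_j$ and $\pr_x$ preserve $V_s$. In both families
the element with indices $j,l$ has a pole of order exactly $2l+1$ at $p_j$ and
poles of lower order elsewhere. An element of $V_s$ has poles of odd order at
the $p_j$, and it vanishes if it has none. This proves (i).

By \eqref{S}, every derivative of a solution $w$ is a combination of the
$\pr_j^lw_j$, with coefficients that are the same for all solutions. Thus (ii)
follows from (i).

For (iii), apply a row of the operator to $\Psi^s$. The result $F\in V_s$ has no
negative powers in its expansion in $L^{1/N}$ at $\infty$. So $F$ is a
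polynomial in $L^{1/N}$, and it stays bounded under continuation to any $p_j$.
Hence $F=0$, and the row vanishes by (i).
\end{proof}

With a small circle in place of the large one, Lemmas \ref{flows} and
\ref{basis}(iii) hold for the second hierarchy of \cite{BS}, which is built from
powers of $L^{1/m}$ at $p=0$. So Theorems \ref{exist} and \ref{sharp} below hold
for it too. They also cover the case $k=2$, which $p\mapsto p^{-1}$,
$r\mapsto2-r$ turns into $k=1$ \cite[Theorem 3.3]{BS}.

\section{Poisson structures from operators in the spectral parameter}

A Poisson structure has to carry $a\Psi^{1-r}$, which generates the conserved
gradients, to a solution of $(S_r)$. We first observe that for a skew-adjoint
operator this property already implies the Jacobi identity.

\begin{lemma}\label{jac}
Let $\pi$ be a skew-adjoint differential operator such that
\begin{equation}\label{piB}
\bigl(\pi(a\Psi^{1-r})\bigr)_i=\la_{i,x}B_i,
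\end{equation}
where $B$ depends only on $\la$ and the fields, and solves $(S_r)$. Then $\pi$
satisfies the Jacobi identity. Any two such operators are compatible.
\end{lemma}
\begin{proof}
Put $X_H=\pi\,dH$. For skew-adjoint $\pi$ the second variations cancel in
$[X_H,X_G]-X_{X_H(G)}$. This expression is therefore a bidifferential operator
$J$ applied to $dH$ and $dG$, and the Jacobi identity means that $J=0$ (see
\cite[Section 7.1]{Ol}). Let $dH$ and $dG$ be $a\Psi^{1-r}$, taken at two
independent values of $\la$. The flows $X_H$ and $X_G$ commute and $G$ is
conserved, so $J(dH,dG)=0$. Lemma \ref{basis}(i), applied in each argument,
gives $J=0$. The hypothesis is linear in $\pi$, which gives compatibility.
\end{proof}

\begin{definition}
Let $\D=\D_0\pr_\la$, where $\D_0$ is a formally self-adjoint differential
operator in $\la$ with coefficients in $\mathbb{C}[\la]$. We call $\D$
\emph{admissible} if there are polynomials $\phi_i(\la)$, with coefficients
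depending on the fields, such that
\begin{equation}\label{adm}
B_i:=\phi_i(L)-\D\Psi^r_i\in V_{1-r},\qquad i=1,\dots,d.
\end{equation}
We then define $\pi_\D$ as the differential operator satisfying \eqref{piB}.
\end{definition}

The function $B_i$ always has odd poles and is regular in $\mathbb{C}^*$ outside
the critical points. So \eqref{adm} only asks that $B_i=O(p^{-r})$ at $\infty$
and $B_i=O(p^{1-r})$ at $0$. The $\phi_i$ are unique, because $V_{1-r}$ contains
no nonzero polynomial in $L$. The operator $\pi_\D$ exists and is unique by
Lemma \ref{basis}(i). It is computed by removing the poles of $B_i$ one at a
time.

\begin{lemma}\label{skew}
The operator $\pi_\D$ is skew-adjoint.
\end{lemma}
\begin{proof}
Take two points $p,\tilde p$, and mark functions of the second by a tilde. Let
$\Theta=\int^{\tilde p/p}\tau^{-r}(\tau-1)^{-1}d\tau$. By \eqref{loew},
\[
\pr_i\Theta=a_i\Psi^r_i\tilde\Psi^{1-r}_i,\qquad
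\pr_\la\Theta=C(p,\tilde p):=\frac{p^{r-1}\tilde p^{\,1-r}}{(p-\tilde p)L'(p)}.
\]
Hence, for $\xi=a\Psi^{1-r}$ and $\pi=\pi_\D$,
\begin{align*}
&\tilde\xi\cdot\pi\xi+\xi\cdot\pi\tilde\xi=-\pr_xS+Y,\qquad
S=\D_0C(p,\tilde p)+\tilde\D_0C(\tilde p,p),\\
&Y=\sum_i\la_{i,x}\bigl(\tilde\xi_i\phi_i(\la)+\xi_i\phi_i(\tilde\la)\bigr).
\end{align*}
Near a generic point of the diagonal, $C(p,\tilde p)-(\la-\tilde\la)^{-1}$ is
regular. Modulo regular terms,
$\D_0(\la-\tilde\la)^{-1}=\tilde\D_0^\dagger(\la-\tilde\la)^{-1}$. Since
$\D_0^\dagger=\D_0$, the rational function $S$ has no pole on the diagonal.
Integrating $\tilde\xi\cdot\pi\xi$ by parts, we obtain
\begin{equation}\label{T}
\xi\cdot(\pi+\pi^\dagger)\tilde\xi=\pr_xT+Y,
\end{equation}
where $T$ is rational and its poles in $(\mathbb{C}^*)^2$ lie on the lines
$p=p_j$ and $\tilde p=p_l$.

Suppose that $\pi+\pi^\dagger$ is nonzero, of order $\nu$, and that the entry
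$(j,l)$ of its leading coefficient is nonzero. Expand \eqref{T} at $(p_j,p_l)$.
The left side has a pole of order one in $p$ and of order $2\nu+1$ in
$\tilde p$, and it contains the term $(p-p_j)^{-1}(\tilde p-p_l)^{-2\nu-1}$. The
function $Y$ has at most simple poles and has no term singular in both
variables. So $\pr_xT$ has the properties just listed for the left side.

Now $\pr_x$ raises the order of an existing pole by exactly two. Therefore $T$
is regular in $p$, and its pole in $\tilde p$ has order less than $2\nu+1$. The
residue of $\pr_xT$ at $p=p_j$ is then $-a_jp_j\la_{j,x}\,T_p(p_j,\tilde p)$,
whose pole in $\tilde p$ also has order less than $2\nu+1$. This is a
contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\D=f(\la)\pr_\la^\ell+\dots$, $f\neq0$, be admissible. Then $\pi_\D$ is a
local Poisson structure of the hierarchy, of order $\ell$, with
\begin{equation}\label{lead}
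(\pi_\D)_{ij}=\delta_{ij}f(\la_i)\,p_i^{2r}L''(p_i)\,\la_{i,x}^{1-\ell}\,
\pr_x^\ell+\dots\ .
\end{equation}
In the coordinates $u_j$ its coefficients are rational in the fields and their
derivatives. All $\pi_\D$ are compatible. For $g=\la^{n/N}$,
\begin{equation}\label{magri}
\pi_\D\,d\tr g(L)=\bigl\{\bigl((\D g)(L)\bigr)_{\me1-r},L\bigr\}_r,
\end{equation}
provided that all $\phi_i$ vanish or that $n/N>0$.
\end{theorem}
\begin{proof}
The expression $\pr_jB_i-\Gamma^r_{ij}(B_j-B_i)$ lies in $V_{1-r}$. It is a
polynomial in $L$, because $\D$ commutes with $\pr_j$. So it vanishes and $B$
solves $(S_r)$. Lemmas \ref{skew} and \ref{jac} give the Jacobi identity and
compatibility.

The order $\ell$ is odd, since $\D_0$ is self-adjoint. On the most singular term
at $p_i$ the operator $\pr_x$ acts as $-\la_{i,x}\pr_\la$, and comparing poles of
order $2\ell+1$ gives \eqref{lead}. The removal of poles is rational in the
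$p_i$, the fields and their derivatives, and \eqref{piB} is invariant under
permutations of the $p_i$. This proves rationality in the $u_j$.

Multiply \eqref{piB} by $g'$ and apply $\av{\cdot}$. Under the stated conditions
$\av{g'\phi_i}=0$. Moreover $\D^\dagger g'=-(\D g)'$, so
$\av{g'B}=\av{(\D g)'\Psi^r}$. By Lemma \ref{flows} this is \eqref{magri}.

Formula \eqref{magri} may miss some flows, so we show that every flow with
velocities $w$ solving $(S_r)$ is locally Hamiltonian. We look for a map from
$V_{1-r}$ to functions of the fields, linear over such functions and commuting
with all $\pr_j$, that sends $B$ to $w$. The image $\psi$ of $\Psi^{1-r}$ then
solves $(S_{1-r})$, so $a\psi$ is a gradient, and $\pi_\D(a\psi)$ is the given
flow.

Where $f(\la_i)\neq0$, the orders of the poles show that the elements
$\pr_i^lB_i$ $(l\me0)$ and $\pr_i^l\Psi^{1-r}_i$ $(0\les l<\ell)$ form a basis of
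$V_{1-r}$. Send $\pr_i^lB_i$ to $\pr_i^lw_i$. On the span of these elements this
commutes with the $\pr_j$, as $B$ and $w$ solve the same system. For the images
of the other $d\ell$ elements we get an inhomogeneous linear Pfaffian system. It
is compatible, because the $\pr_j$ commute on $V_{1-r}$. By the Frobenius
theorem it has a local solution.
\end{proof}

It remains to exhibit admissible operators. In both of the following families
$\phi_i=0$.

\paragraph{The linear family.}
Let $\D=\pr_\la^\ell$ with $\ell$ odd. Then $\D\Psi^r_i=O(p^{r-1-\ell N})$ at
$\infty$ and $\D\Psi^r_i=O(p^{r+\ell m})$ at $0$. So $\D$ is admissible whenever
\eqref{new} holds.

\paragraph{The quadratic family.}
Let $\theta=\la\pr_\la$ and $\D=\theta^{2l}\chi(\theta)$, $l\me0$, where
\begin{equation}\label{chi}
\chi(\theta)=\theta\prod_{j=1}^{r-1}\Bigl(\theta^2-\frac{j^2}{N^2}\Bigr)
\quad(r\me1),\qquad
\chi(\theta)=\theta\prod_{j=1}^{-r}\Bigl(\theta^2-\frac{j^2}{m^2}\Bigr)
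\quad(r\les0).
\end{equation}
Here $\D_0=P(\theta^2)\la$ for a polynomial $P$. It is self-adjoint, since
$\theta^\dagger=-\theta-1$ and $\theta\la=\la(\theta+1)$. The operator $\theta$
does not worsen the behaviour at $0$ or at $\infty$.

If $r\me1$, the condition at $0$ is thus automatic. At $\infty$ the function
$\Psi^r_i$ is a series in $\la^{j/N}$ with $j\les r-1$. The operator
$\chi(\theta)$ kills the terms with $|j|\les r-1$ and leaves $O(p^{-r})$.

If $r\les0$, the condition at $\infty$ is automatic. At $0$ the function
$\Psi^r_i$ is a series in $\la^{-j/m}$ with $j\me r$. The operator
$\chi(\theta)$ kills the terms with $|j|\les-r$ and leaves $O(p^{1-r})$.

In both cases $\chi$ has degree $|2r-1|$, and we have proved the following.

\begin{theorem}\label{exist}
For every $r\in\mathbb{Z}$ and every Lax function \eqref{lax}, the hierarchy
\eqref{hier} has local Poisson structures of all odd orders $\ell\me|2r-1|$, and
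of all odd orders satisfying \eqref{new}. They are pairwise compatible.
\end{theorem}

By Lemma \ref{basis}(iii), a differential operator is determined by its values
on the gradients of traces. So \eqref{magri} identifies the first order members
of the two families with the tensors of \cite{BS}: $\pi_{\pr_\la}=\pi_{-1}$ in
the range \eqref{old}, and $\pi_\theta=\pi_0^{red}$ for $r=0,1$.

For $N,m\me1$ the linear family has a closed form. In this case $u_0$ is a
field, and $e=\sum_i\pr_i=\pr/\pr u_0$ annihilates $p_i$, $a_i$ and
$\Gamma^s_{ij}$. On solutions of \eqref{cons} it acts as the first order
operator
\begin{equation}
(\E\xi)_i=\frac1{\la_{i,x}}\Bigl(\pr_x\xi_i+\sum_{j\neq i}
(\la_{i,x}-\la_{j,x})(\Gamma^r_{ij}\xi_i+\Gamma^r_{ji}\xi_j)\Bigr),
\end{equation}
a recursion operator of the type considered in \cite{Te,Sh}.

\begin{proposition}\label{closed}
If $N,m\me1$ and $\D=\pr_\la^\ell$ is admissible, then
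\begin{equation}
\pi_\D=\diag(\la_{i,x})\sum_{n=0}^\ell(-1)^nQ^{(n)}\E^{\ell-n},\qquad
Q^{(n)}_{ij}=\sum_{k=1}^d\res_{p_k}\Psi^r_j\,\pr_\la^n\Psi^r_i\,dL .
\end{equation}
\end{proposition}
\begin{proof}
For functions with odd poles, $(F,G)=\sum_k\res_{p_k}FG\,dL$ depends only on the
odd parts, and on these $\pr_\la$ is invertible. For all $l\in\mathbb{Z}$,
\[
(\pr_\la^l\Psi^{1-r}_j,\Psi^r_i)=\delta_{l0}\delta_{ij}/a_j .
\]
Indeed, for $l<0$ there are no poles, for $l=0$ the computation is immediate,
and for $l>0$ the form is regular at $0$ and $\infty$. The functions
$\pr_\la^l\Psi^{1-r}_j$, $l\me0$, form a basis of $V_{1-r}$, by the argument of
Lemma \ref{basis}(i). Pairing $\pr_\la^{-l}B_i$ with $\Psi^r_j$ gives
\[
B_i=-\sum_j\sum_{l=0}^\ell Q^{(\ell-l)}_{ij}\,\pr_\la^l(a_j\Psi^{1-r}_j).
\]
Finally, $\pr_\la^l(a\Psi^{1-r})=(-e)^l(a\Psi^{1-r})=(-\E)^l(a\Psi^{1-r})$, and
$\ell$ is odd.
\end{proof}

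\section{The lowest order of a local Poisson structure}

Throughout this section $N,m\me1$.

\begin{theorem}\label{sharp}
The hierarchy \eqref{hier} has a local Poisson structure of order $\ell$ if and
only if $\ell$ is odd and
\begin{equation}\label{crit}
\begin{array}{ll}
\ell N\me2r-1 &\quad\text{for }r\me1,\ N\me2,\\[2pt]
\ell m\me(m-1)(r-1) &\quad\text{for }r\me1,\ N=1,\\[2pt]
\ell m\me1-2r &\quad\text{for }r\les0,\ m\me2,\\[2pt]
\ell N\me(N-1)|r| &\quad\text{for }r\les0,\ m=1.
\end{array}
\end{equation}
One such structure is $\pi_\D$ with $\D=\pr_\la^\ell$. Any two local Poisson
structures of the hierarchy are compatible.
\end{theorem}

The proof passes from an arbitrary structure to a power of $\pr_\la$ in three
steps. For a polydisc $U$ in the space of fields, let $X_\ell(U)$ be the space
of solutions of $(S_r)$ of the form
\begin{equation}\label{BA}
B_i=\sum_{j=1}^d\sum_{l=0}^\ell A_i^{jl}\,\pr_j^l\Psi^{1-r}_j,
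\end{equation}
with coefficients holomorphic on $U$.

\begin{lemma}\label{step1}
A local Poisson structure $\pi$ of order $\ell$ satisfies \eqref{piB} with a
nonzero $B\in X_\ell(U)$, for some $U$. The order $\ell$ is odd.
\end{lemma}
\begin{proof}
Define $B$ by \eqref{piB}. By Lemma \ref{basis}(i) it is nonzero and has the
form \eqref{BA}, but its coefficients might depend on derivatives of the fields.
The functional with gradient $a\Psi^{1-r}$ is conserved by each Lax flow, and
these flows are Hamiltonian. So the vector field $(\la_{i,x}B_i)$ commutes with
them. For a Lax flow with velocities $v$ this reads
\[
\sum_{j,l}\frac{\pr B_i}{\pr(\pr_x^l\la_j)}\,\pr_x^l(v_j\la_{j,x})
=v_i\,\pr_xB_i+\sum_{j\neq i}\Gamma^r_{ij}(v_j-v_i)\la_{j,x}(B_j-B_i).
\]
By Lemmas \ref{flows} and \ref{basis}(iii), this holds identically in $v$ and
its $x$-derivatives. The right side contains no derivatives of $v$. Looking at
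the highest derivatives of $v$ on the left, we see that $B$ does not depend on
$\pr_x^l\la_j$ for $l\me1$. The coefficient of $v_j$, $j\neq i$, then shows that
$B$ solves $(S_r)$.

For $j\neq i$ the function $B_i$ has no pole of order $2\ell+1$ at $p_j$, since
$\pr_jB_i$ would then have one of order $2\ell+3$. So the leading coefficient of
$\pi$ is diagonal, and skew-adjointness forces $\ell$ to be odd.
\end{proof}

Shifts and rescalings of $L$ are generated by
\[
\be=\pr_\la+\sum_i\pr_i,\qquad \bE=\la\pr_\la+\sum_i\la_i\pr_i,\qquad
[\be,\bE]=\be .
\]
We have $\be\Psi^s=0$, $\bE\Psi^s=\frac{s-1}N\Psi^s$, $\be\Gamma^s_{ij}=0$ and
$\bE\Gamma^s_{ij}=-\Gamma^s_{ij}$. So both operators act on $X_\ell(U)$, and
$\be$ acts on the coefficients in \eqref{BA} as $e$. The next lemma is an
analogue of Lie's theorem on common eigenvectors. It does not assume that
$X_\ell(U)$ has finite dimension.

\begin{lemma}\label{step2}
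If $X_\ell(U)\neq0$, then on a smaller polydisc there is a nonzero $B\in X_\ell$
with $\be B=0$ and $\bE B=\kappa B$, $\kappa\in\mathbb{C}$.
\end{lemma}
\begin{proof}
Let $\mathbb{K}$ be the field of meromorphic functions on $U$ annihilated by
$e$. Substitute \eqref{BA} into $(S_r)$ and expand in the basis. We get a linear
system over $\mathbb{K}$ for the $A_i^{jl}$. It expresses each $\pr_kA_i^{jl}$
with $k\neq i$ through the undifferentiated $A$'s, and its other equations
contain no derivatives.

Regard each $A_i^{jl}$ as a map from $X_\ell(U)$ to meromorphic functions on
$U$. Let $\N$ be the module over the polynomial ring $\mathbb{K}[e]$ generated
by these maps. It is nonzero and finitely generated. It is stable under every
$\pr_k$, by the linear system and the relation $\pr_i=e-\sum_{k\neq i}\pr_k$.

Suppose that $e\N=\N$. Then $\N$ has no free summand, so it has finite dimension
over $\mathbb{K}$ and $e$ is invertible on it. Let $\mu(z)$ be the monic minimal
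polynomial of $e$, so that $\deg\mu\me1$ and $\mu(0)\neq0$. The commutator
$[\pr_k,\mu(e)]$ has lower degree in $e$ and annihilates $\N$. Hence $\mu$ has
constant coefficients, and $\mu(\be)$ annihilates $X_\ell(U)$. So does
$[\mu(\be),\bE]=\be\mu'(\be)$. Thus $\mu$ divides $z\mu'$, which means that
$\mu$ is a power of $z$. This is a contradiction.

Therefore $\N/e\N$ is a nonzero finite-dimensional space over $\mathbb{K}$, on
which the $\pr_k$ commute and have sum zero. By the Frobenius theorem, on a
smaller polydisc there is a nonzero $\mathbb{K}$-linear map from $\N/e\N$ to
meromorphic functions that commutes with the $\pr_k$. The images of the
$A_i^{jl}$ solve the linear system, are annihilated by $e$ and are not all zero.
After shrinking the polydisc again they are holomorphic.

For solutions annihilated by $e$, all first derivatives are determined by the
values at a point. So these solutions form a nonzero space of finite dimension.
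It is preserved by $\bE$, which has an eigenvector in it.
\end{proof}

\begin{lemma}\label{step3}
Let $B$ be as in Lemma \ref{step2}. Then there are an integer
$0\les\nu\les\ell$, a constant $c\neq0$ and polynomials $\phi_j$ such that
$cB_j=\phi_j(L)-\pr_\la^\nu\Psi^r_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $F$ be any solution of $(S_r)$, meromorphic near $p_i$, with $\be F=0$ and
$\bE F=\kappa F$. Its odd part has the same properties. Suppose that the odd
part is nonzero, with leading term
$(\gamma_1,\dots,\gamma_d)(\la-\la_i)^{-l-1/2}$, $l\in\mathbb{Z}$. The equations
for $\pr_iF_j$ give $\gamma_j=0$ for $j\neq i$. The equations for $\pr_jF_i$ and
$\be F=0$ give
\[
\pr_j\gamma_i=-\Gamma^r_{ij}\gamma_i\quad(j\neq i),\qquad e\gamma_i=0 .
\]
These determine $\gamma_i$ up to a constant factor. Comparison with $F=\Psi^r$,
for which $l=0$, shows that
\begin{equation}\label{weight}
\kappa=(r-1)/N-l .
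\end{equation}

The vector $B$ has a pole at some $p_i$, of order $2\nu+1\les2\ell+1$. So
$\kappa=(r-1)/N-\nu$. Choose $c\neq0$ so that the leading terms cancel in
$F=cB+\pr_\la^\nu\Psi^r$. This $F$ has the same $\kappa$. By \eqref{weight} its
odd part at $p_i$ must vanish identically.

Thus each rational function $F_j$ takes equal values on the two sheets of the
covering $L$ that meet at $p_i$. The monodromy group of $L$ is transitive and is
generated by the transpositions around $\la_1,\dots,\la_d$. It is therefore the
full symmetric group, and $F_j$ takes equal values on all sheets. So
$F_j=\phi_j(L)$ with $\phi_j$ rational. This function is even at every critical
point and has odd poles, hence it is regular on $\mathbb{C}^*$. As $L$ maps
$\mathbb{C}^*$ onto $\mathbb{C}$, the function $\phi_j$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}.]
Compatibility follows from Lemmas \ref{step1} and \ref{jac}. By Lemmas
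\ref{step1}--\ref{step3}, a structure of order $\ell$ can exist only if $\ell$
is odd and $\pr_\la^\nu$ satisfies \eqref{adm} for some $\nu\les\ell$. By
Theorem \ref{main}, it does exist if $\ell$ is odd and $\pr_\la^\ell$ satisfies
\eqref{adm}.

The substitution $p\mapsto p^{-1}$ turns $\Psi^s_i$ into a multiple of
$\Psi^{1-s}_i$. Up to a rescaling of $p$, it turns condition \eqref{adm} for
$(N,m,r)$ into the same condition for $(m,N,1-r)$. So we may assume $r\me1$.
With $\zeta=L^{1/N}$, at $\infty$ we have
\begin{equation}\label{exp}
\Psi^r_i=\zeta^{r-1}+(p_i+b)\zeta^{r-2}+\dots,
\end{equation}
where $b$ does not depend on $i$.

\paragraph{The case of $N\me2$.}
Sufficiency is the linear family of section 3. For necessity, note that a term
$\zeta^j$ with $N\nmid j$ is not killed by $\pr_\la^\nu$ and cannot be cancelled
by $\phi_i(L)$. If it occurs in \eqref{exp}, then \eqref{adm} requires
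$j-\nu N\les-r$.

If $N\nmid r-1$, take $j=r-1$ to get $\ell N\me\nu N\me2r-1$. If $N\mid r-1$,
take $j=r-2$. This term occurs for some $i$, because the $p_i$ are distinct. We
get $\ell N\me2r-2$. Equality is impossible, since $\ell$ is odd and $(2r-2)/N$
is even.

\paragraph{The case of $N=1$.}
The condition in \eqref{crit} can be written as $m(r-1-\ell)\les r-1$. For
necessity we may assume $\nu\les r-1$, as otherwise it holds trivially. The
condition at $\infty$ forces $\phi_i$ to have degree $r-1-\nu$. Then $\phi_i(L)$
has a pole of order $m(r-1-\nu)$ at $p=0$, where $\pr_\la^\nu\Psi^r_i$ is
regular. So \eqref{adm} gives $m(r-1-\nu)\les r-1$, and the same follows for
$\ell\me\nu$.

Conversely, let $m(r-1-\ell)\les r-1$, and let $\phi_i$ be the polynomial part
of $\pr_\la^\ell\Psi^r_i$ at $\infty$. The condition at $0$ holds by the same
count. The coefficient of $\la^{-j}$ in \eqref{exp} is $\av{\la^{j-1}\Psi^r_i}$.
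For $j\me1$ the integrand $L^{j-1}L'\Psi^r_i$ is a Laurent polynomial whose
lowest power is $p^{r-jm-1}$. Hence the coefficient vanishes for
$1\les j\les(r-1)/m$, and in particular for $1\les j\les r-1-\ell$. Therefore
$\pr_\la^\ell\Psi^r_i-\phi_i=O(\la^{-r})$, as required.
\end{proof}

Lax functions with moving poles, of the kind considered in \cite{SB}, need only
one change.

\begin{proposition}
Add to \eqref{lax}, with $N,m\me1$, one or more principal parts
$\sum_{l=1}^{n_\alpha}v_{\alpha l}(p-v_\alpha)^{-l}$, where $v_\alpha$ and
$v_{\alpha l}$ are new fields. Then Theorems \ref{exist} and \ref{sharp} remain
valid, with the second and fourth conditions of \eqref{crit} replaced by
$\ell\me r-1$ and $\ell\me|r|$, respectively.
\end{proposition}
\begin{proof}
The number of fields is now $d=N+m+\sum(n_\alpha+1)$. It equals the number of
zeros $p_i$ of $pL'$, which are generically simple. The tangent space is again
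spanned by the functions $pL'/(p-p_i)$, so \eqref{loew} holds. The operators
$\pr_\la$ and $\theta$ are regular at the new poles. Hence the arguments above
apply, except that the $\phi_i$ must be constant in $\la$, since elements of
$V_{1-r}$ are regular at $v_\alpha$. This matters only in the case $N=1$,
$r\me1$ and its mirror image. There a constant $\phi_i$ forces $\nu\me r-1$.
Conversely, $\ell\me r-1$ gives
$\pr_\la^\ell\Psi^r_i=\mathrm{const}+O(\la^{-r})$.
\end{proof}

\section{A list of some systems and their local Poisson structures}

The first two examples share the Lax function
\begin{equation}\label{ex}
L=p^2+up+v+wp^{-1},
\end{equation}
for which \eqref{old} and the quadratic tensor of \cite{BS} cover only $r=0,1$.

\begin{example}
A hierarchy of lowest order three: $N=2$, $m=1$, $r=2$.

\rm With $\mu=v-\frac14u^2$, the first flow is
\begin{equation}\label{ex1}
\begin{pmatrix}u\\v\\w\end{pmatrix}_{t_1}
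=\frac12\begin{pmatrix}2w_x-(\mu u)_x\\ wu_x-\mu v_x\\ w\mu_x-\mu w_x\end{pmatrix}.
\end{equation}
By Theorem \ref{sharp} the hierarchy has no local Poisson structure of order
less than three. Consider
\[
\D_1=\pr_\la^3,\qquad \D_2=\pr_\la\la\pr_\la^2,\qquad
\D_3=\bigl(\pr_\la\la^2\pr_\la+\tfrac14\bigr)\pr_\la .
\]
They send $\la^\alpha$ to $\alpha(\alpha-1)(\alpha-2)\la^{\alpha-3}$,
$\alpha(\alpha-1)^2\la^{\alpha-2}$ and $\alpha(\alpha-\frac12)^2\la^{\alpha-1}$.
So they map the series
\[
\Psi^2_i=\la^{1/2}+\bigl(p_i-\tfrac12u\bigr)
+\bigl(p_i^2-\tfrac12\mu\bigr)\la^{-1/2}+\dots
\]
to $O(\la^{-1})$, and they do not lower the order of vanishing at $p=0$. Hence
they are admissible. By \eqref{magri}, the system \eqref{ex1} is tri-Hamiltonian
with respect to compatible third order operators:
\begin{equation}
L_{t_1}=\pi_{\D_1}dH_1=\pi_{\D_2}dH_2=\pi_{\D_3}dH_3,
\end{equation}
where
\[
H_1=\tfrac8{105}\tr L^{7/2},\qquad H_2=\tfrac8{45}\tr L^{5/2},\qquad
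H_3=\tfrac23\tr L^{3/2}=\int\bigl(v+\tfrac14u^2\bigr)dx .
\]
The residues in Proposition \ref{closed} can be computed at $\infty$ from the
same series. They give
\begin{equation}
\pi_{\D_1}=\diag(\la_{i,x})\bigl(Q^{(0)}\E^3-Q^{(1)}\E^2+Q^{(2)}\E\bigr),
\end{equation}
with $Q^{(0)}_{ij}=\delta_{ij}p_i^4L''(p_i)$, $Q^{(1)}_{ij}=p_j^2-p_i^2$ and
$Q^{(2)}_{ij}=-\frac12$.
\end{example}

\begin{example}
A first order structure outside the range \eqref{old}: $N=2$, $m=1$, $r=-1$.

\rm The flow
\begin{equation}\label{ex2}
\begin{pmatrix}u\\v\\w\end{pmatrix}_{t_3}
=\frac32\begin{pmatrix}uu_x+2v_x\\ 2uv_x+2w_x\\ u_xw+2uw_x\end{pmatrix}
\end{equation}
is the member $r=-1$ of \cite[Example 4.6]{BS}, where it is left to Dirac
reduction. The last line of \eqref{crit} allows $\ell=1$. To find the operator,
put $f=g'(L)=\sum f_jp^j$. The gradient of $\tr g(L)$ in the fields $u,v,w$ is
$(f_{-3},f_{-2},f_{-1})$, and the right side of \eqref{magri} is
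\[
u_t=2f_{1,x},\qquad v_t=2f_{0,x}+uf_{1,x}-u_xf_1,\qquad
w_t=2f_{-1,x}+uf_{0,x}-v_xf_1 .
\]
The identity $\av{f}=0$ and the coefficient of $p^{-3}$ in $\{f,L\}_{-1}=0$ give
\[
wf_1=2f_{-2}+uf_{-1},\qquad
wf_{0,x}=2f_{-3,x}+uf_{-2,x}+2u_xf_{-2}+v_xf_{-1}.
\]
Hence
\begin{equation}
\pi_{\pr_\la}=\begin{pmatrix}
0 & 4\pr_x\frac1w & 2\pr_x\frac uw\\[4pt]
\frac4w\pr_x & 2\bigl(\frac uw\pr_x+\pr_x\frac uw\bigr) &
u^2\pr_x\frac1w+\frac{2v_x}w\\[4pt]
\frac{2u}w\pr_x & \frac1w\pr_xu^2-\frac{2v_x}w & 2\pr_x
\end{pmatrix},
\end{equation}
and \eqref{ex2} has the Hamiltonian $\frac25\tr L^{5/2}$.
\end{example}

\begin{example}
Three fields and arbitrary $r$: $N=2-r$, $m=r+1$, $r\neq-1,2$.

\rm The Lax function $L=p^{2-r}+up^{1-r}+vp^{-r}+wp^{-r-1}$ generates the system
\begin{equation}
\begin{pmatrix}u\\v\\w\end{pmatrix}_{t}
=\begin{pmatrix}(2-r)v_x\\ ru_xv+(1-r)uv_x+(2-r)w_x\\ (1+r)u_xw+(1-r)uw_x
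\end{pmatrix}
\end{equation}
of \cite[Example 4.4]{BS}, where Poisson operators are given for $r=0,1$. Its
velocities solve $(S_r)$ by Lemma \ref{flows}. So, by the proof of Theorem
\ref{main}, for every $r\neq-1,2$ the system is Hamiltonian with respect to each
of the compatible local operators $\pi_\D$, $\D=\theta^{2l}\chi(\theta)$. Their
orders are $|2r-1|+2l$, $l=0,1,\dots$\,.
\end{example}

\end{document}
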